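\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}

\title{Destabilization of bi-stable fronts: a proof by quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary fronts of a singularly perturbed bi-stable reaction-diffusion system introduced by Doelman, Iron and Nishiura. Their main theorem states that the regular front remains stable until it either meets a second front in a saddle-node bifurcation, where an eigenvalue crosses zero, or is destabilized by the essential spectrum. We give a short proof without the Evans function. Once the fast component is eliminated, one choice of test function excludes unstable eigenvalues, real or complex, all the way to the saddle-node. The proof needs a certain weight to be positive along the front, whereas the original statement requires this only at the background states. Some such correction is unavoidable: we prove that the front is unstable whenever the weight becomes negative, and we give an explicit counterexample to the original statement.
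\end{abstract}

\section{Introduction}

This paper concerns the fronts that connect the background states $(U,V)=(\pm1,0)$ of the system
\begin{equation}\label{pde}
\left\{\begin{aligned}
U_t&=\eps^2U_{xx}+(1+V-U^2)U,\\
\tau V_t&=V_{xx}+(1+V-U^2)H(U^2,V;\eps)+G_1V,
\end{aligned}\right.\qquad x\in\mathbb R .
\end{equation}
Here $0<\eps\ll1$, the constant $\tau>0$ is fixed, $H$ is smooth up to $\eps=0$, and $G_1=-\eps^2\gamma<0$ is the bifurcation parameter. We write $H(U^2,V)=H(U^2,V;0)$ and $H_0=H(1,0)$. With
\[
\xi=x/\eps,\qquad \mu=1/\sqrt\gamma,\qquad \ka=\eps\sqrt{-G_1}=\eps^2/\mu,\qquad g=1+V-U^2,\qquad f=gH(U^2,V;\eps),
\]
the system takes the fast form
\begin{equation}\label{fast}
U_t=U_{\xi\xi}+gU,\qquad \eps^2\tau V_t=V_{\xi\xi}-\ka^2V+\eps^2f .
\end{equation}
If $V$ is frozen at a value $s>-1$, the first equation has the front
\[
u_0(\xi;s)=\sqrt{1+s}\,\tanh\Big(\sqrt{\tfrac{1+s}2}\;\xi\Big).
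\]
Doelman, Iron and Nishiura \cite{din} found that the fronts of the full system with $V(0)=s$ correspond, at leading order, to the zeros of
\begin{equation}\label{D0}
\Delta_0(s,\mu)=s-\tfrac12\mu J(s),\qquad J(s)=\int_{-\infty}^{\infty}(1+s-u_0^2)H(u_0^2,s)\,d\xi .
\end{equation}
The \emph{regular} front belongs to the branch of zeros that starts at $s=\mu=0$, which is the regime of $G_1$ of order one. As $G_1$ increases, this branch may end in a fold (type D) or continue up to $G_1=0$ (type E). The main result of \cite{din}, the last theorem of its section 4.3, assumes $H_0<2\tau$ and describes the loss of stability in both cases. A front of type D is stable up to the fold, where it is destabilized by an eigenvalue. A front of type E is stable up to $G_1=0$, where it is destabilized by the essential spectrum. (All our references to \cite{din} are to the arXiv version.)

We prove this result as Theorem \ref{th:main}, with one correction. Define the weight
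\begin{equation}\label{w}
w(v)=\tau-\frac{H(1+v,v)}{2(1+v)} .
\end{equation}
For $\eps=G_1=0$, the Jacobian of the reaction terms at $(\pm\sqrt{1+v},v)$ has trace $-2(1+v)w(v)/\tau$. The assumption $H_0<2\tau$ says that $w(0)>0$. However, the long tails of the front pass through all values between $0$ and $s$. We show that the conclusions of \cite{din} hold if $w$ is positive at the values visited, and fail if $w$ is negative at one of them. They fail, for example, for $\tau=1$ and $H=\frac32U^4$ (Remark \ref{rem:counter}). The possibility of a sign change in the slow eigenvalue equation is noticed in \cite{din}, but is not excluded by the hypotheses there.

The argument of \cite{din}, which is the only earlier one that we know, factors the Evans function into a fast and a slow transmission function, following \cite{agj,dgk}. It treats the regular and the super-slow regime separately, and computes the slow factor at $\la=0$ in order to compare it with the tangency condition for \eqref{D0}. It then continues in $G_1$ and argues against Hopf bifurcations. None of these steps is needed here. We eliminate the fast component and obtain a scalar bilinear form with an explicit principal part and a bounded remainder (Lemma \ref{lem:red}). The remainder is never computed. Its only significant effect is captured exactly by the derivative of the function whose zeros are the fronts. A single energy identity then shows that the sign of this derivative decides stability (Theorem \ref{th:crit}), in all regimes at once and arbitrarily close to the fold.

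Several ingredients are borrowed. Reducing a layer problem to a slow equation with a point interaction is the idea of the SLEP method \cite{nf} and of the NLEP approach \cite{dgk}; see \cite{rdr} for a general Evans function version. The principal part of our form is the slow eigenvalue equation of \cite{din}. Its analogue for patterns without a fast jump is studied by Doelman \cite{d}, who finds instability when an average of the corresponding weight is negative. Excluding complex eigenvalues through the real and imaginary parts of a quadratic form is familiar from activator-inhibitor systems \cite{wei,yan}. The rank-one shift of the translation eigenvalue is the Wielandt--Brauer deflation of matrix theory \cite{bra}. The link between zero eigenvalues and the geometry of the existence problem is a general principle \cite{kap}.

Section \ref{sec:ex} constructs the fronts, and section \ref{sec:stab} reduces the stability problem to a scalar one. Section \ref{sec:bif} contains the stability criterion, the main theorem and the examples. Section \ref{sec:dis} records what is left open. We use Fenichel's theorem and standard spectral theory, but no result of \cite{din}.

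\section{The existence problem}\label{sec:ex}

Fix $M,\mu_0>0$ and a compact interval $I\subset(-1,\infty)$ with $0$ in its interior. We let $G_1$ range over $-M\le G_1\le-\eps^2/\mu_0^2$, so that
\begin{equation}\label{range}
\ka\le\sqrt M\,\eps,\qquad \eps^2=\mu\ka\le\mu_0\ka .
\end{equation}
The positive constants $c,C$ and all $O$-terms are uniform in this range and in $s\in I$, and $\eps$ is always small enough. Integrals are over $\mathbb R$ unless indicated, and $\|\cdot\|$ is the $L^2$ norm. We put $\psi=u_0'(\cdot\,;s)$.

\begin{theorem}\label{th:ex}
For $s\in I$, system \eqref{fast} has a stationary solution on $\xi\ge0$ with $U(0)=0$, $V(0)=s$ and $(U,V)\to(1,0)$ as $\xi\to\infty$. It is a $C^3$ function of $(s,\mu)$ and has the following properties.
\begin{enumerate}
\item[(i)] $V'(0)=-\ka\Delta(s,\mu)$, where $\Delta=\Delta_0+O(\eps)$ in $C^2$ with respect to $s$. Where $\mu$ is bounded away from $0$, this holds in $C^2$ with respect to $(s,\mu)$.
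\item[(ii)] For a fixed small $\nu>0$ and $\omega(\xi)=\ka+e^{-\nu|\xi|}$,
\[
|g|\le C\omega^2,\qquad |U'|+|V'|\le C\omega e^{-\nu\ka|\xi|},\qquad V=se^{-\ka|\xi|}+O(\eps).
\]
Moreover, $U'-\psi\to0$ in $L^2(0,\infty)$ as $\eps\to0$, uniformly.
\item[(iii)] $(\pa_sU,\pa_sV)$ and its $\xi$-derivative decay exponentially.
\end{enumerate}
\end{theorem}

We use Fenichel's theorem \cite{fen,jon} in the following form. Let a smooth vector field depend on $\ka$ and on further parameters in a compact set. Suppose that at $\ka=0$ it has a compact manifold $\cM_0$ of equilibria, possibly with boundary, whose normal eigenvalues are off the imaginary axis. For small $\ka$, $\cM_0$ continues to a locally invariant manifold $\cM_\ka$ that contains all nearby equilibria. The points of $\cM_\ka$ carry an invariant family of stable fibers. An orbit on a fiber approaches the orbit of the base point at a uniform exponential rate, as long as the latter stays in $\cM_\ka$. For any given $r$, the manifold and the fibers are jointly $C^r$ in the base point and all parameters, up to $\ka=0$.

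\begin{proof}
With $p=V+V'/\ka$, the stationary equations become
\begin{equation}\label{ode}
U'=Z,\qquad Z'=-gU,\qquad V'=\ka(p-V),\qquad p'=\ka p-\mu f .
\end{equation}
We first regard $\ka$, $\mu\in[0,\mu_0]$ and $\eps$ as independent. At $\ka=0$ the set $\{U=\sqrt{1+V},\,Z=0\}$ consists of equilibria with normal eigenvalues $\pm\sqrt{2(1+V)}$. Let $\cM_0$ be the part over a rectangle in the $(V,p)$-plane that contains $I\times\{0\}$ in its interior. On $\cM_\ka$, both $Z$ and the vector field are smooth functions of $(V,p)$ of size $O(\ka)$. Hence $Z'=O(\ka^2)$, and so $g=O(\ka^2)$ there. In the variable $X=\ka\xi$, the flow on $\cM_\ka$ is therefore
\[
V_X=p-V,\qquad p_X=p+O(\ka).
\]
The origin is a saddle, and its stable manifold is a graph $p=O(\ka)$ over a neighborhood of $I$.

The stable fibers over this graph, continued backward for a finite time, form a surface. At $\ka=0$ it contains the orbits
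\[
U=u_0(\xi;s),\qquad V=s,\qquad p=\mu\int_\xi^\infty f\,d\xi ,
\]
which cross $\{U=0\}$ transversally at $\xi=0$. For small $\ka$ the surface thus meets $\{U=0\}$ in a curve parametrized by $V=s$. On this curve $p=P(s,\ka,\mu,\eps)$, where $P$ is $C^3$ and $P(s,0,\mu,0)=\frac12\mu J(s)$. We take the orbits that start on the curve and set $\Delta=s-P(s,\eps^2/\mu,\mu,\eps)$. This gives (i).

Each of these orbits is within $Ce^{-2\nu\xi}$ of an orbit on the slow stable manifold. Along the latter,
\[
g=O(\ka^2),\qquad p=O(\ka),\qquad |V|+|p|\le Ce^{-\nu\ka\xi},\qquad |Z|\le C\ka e^{-\nu\ka\xi}.
\]
This gives the first two bounds in (ii). The third follows by integrating $V'+\ka V=\ka p$, since $|p|\le C(\ka+e^{-2\nu\xi})$. The convergence of $U'$ follows from locally uniform convergence and the bound on $U'$. Finally, the $s$-derivative of the orbit is tangent to the stable manifold of a hyperbolic equilibrium, which gives (iii).
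\end{proof}

If $\Delta(s,\mu)=0$, we extend $U$ as an odd and $V$ as an even function and obtain a front. These are the fronts of \cite{din}. In the language used there, $\Delta_0=0$ describes the intersection of the take-off curve with the slow unstable manifold, and $\pa_s\Delta_0\ne0$ means that it is transversal. From now on $(U,V)$ denotes such a front.

\section{The stability of fronts}\label{sec:stab}

Put $b=2(1+V)\ge c$. Let $\cL$ be the linearization of \eqref{fast} about the front, acting in $L^2\times L^2$ with domain $H^2\times H^2$. Its eigenvalue problem is
\begin{equation}\label{evp}
\la u=u''+(3g-b)u+Uv,\qquad \eps^2\tau\la v=v''-\ka^2v+\eps^2(f_Uu+f_Vv).
\end{equation}
By symmetry it splits into \emph{even modes} ($v$ even, $u$ odd) and \emph{odd modes} ($v$ odd, $u$ even). The translation mode $\Phi=(U',V')$ is odd and satisfies $\cL\Phi=0$. The operator $\cL$ is the sum of a nonpositive self-adjoint operator and a uniformly bounded matrix. It is therefore sectorial, and
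\begin{equation}\label{bounded}
|\la|\le C\quad\text{for all spectral points with }\re\la\ge0 .
\end{equation}

\subsection{The essential spectrum}

We use the following facts from \cite[Chapter 5]{hen}. The essential spectrum of a front contains the spectrum of its background states, and to the right of that set there are only isolated eigenvalues of finite multiplicity. Suppose that, apart from an algebraically simple eigenvalue $0$, the whole spectrum lies in $\{\re\la\le-\eta\}$ for some $\eta>0$. Then the front is \emph{asymptotically stable}: solutions that start $H^1$-close to it stay close and converge exponentially to a translate. An eigenvalue with positive real part makes the front unstable.

\begin{lemma}\label{lem:ess}
Let $H_0<2\tau$. If $G_1<0$, the spectrum of the background states lies in $\{\re\la\le-\eta\}$ for some $\eta=\eta(\eps,G_1)>0$. It contains $0$ if $G_1=0$, and a positive number if $G_1>0$.
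\end{lemma}

\begin{proof}
Put $h_0=H(1,0;\eps)$ and $r=k^2/\eps^2-G_1$. On the Fourier mode $e^{ik\xi}$ the linearization is
\[
\begin{pmatrix}-k^2-2&\pm1\\ \mp2h_0/\tau&(h_0-r)/\tau\end{pmatrix},
\qquad\text{with determinant}\quad\frac{(k^2+2)r-k^2h_0}{\tau}.
\]
If $G_1<0$, then $r>k^2/\eps^2$, so the trace is negative and the determinant positive for all $k$. Both eigenvalues tend to $-\infty$ as $|k|\to\infty$. At $k=0$ the determinant is $-2G_1/\tau$, which gives the remaining claims.
\end{proof}

\subsection{The fast component}

To move the translation eigenvalue out of the way, we define
\[
\ell(u)=\int\psi u,\qquad \tilde\cL(u,v)=\cL(u,v)-\ell(u)\Phi .
\]
Then $\tilde\cL=\cL$ on even modes, and $\tilde\cL\Phi=-\ell(U')\Phi$, where $\ell(U')>0$ by Theorem \ref{th:ex}(ii). The first equation of the eigenvalue problem for $\tilde\cL$ is
\begin{equation}\label{ueq}
(\la+b+K)u=Uv,\qquad Ku=-u''-3gu+\ell(u)U' .
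\end{equation}

\begin{lemma}\label{lem:fast}
There is $c_0>0$ such that $b\ge2c_0$ and $\re\int\bar u\,(b+K)u\ge2c_0\|u\|_{H^1}^2$ for all $u\in H^1$. Hence, for $\re\la\ge-c_0$, the operator $\la+b+K:H^1\to H^{-1}$ has an inverse of norm at most $1/c_0$.
\end{lemma}

\begin{proof}
Otherwise there are fronts with $\eps_n\to0$ and $s_n\to s$, and functions $u_n$ with $\|u_n\|_{H^1}=1$, for which the form has upper limit at most $0$. We may assume that $u_n\to u$ weakly in $H^1$ and locally uniformly. By Theorem \ref{th:ex}(ii), $g_n\to1+s-u_0^2$ uniformly, $U_n'\to\psi$ in $L^2$, and $b_n\to2(1+s)$ locally uniformly. So the term with $g_n$ and the rank-one term converge, and the other terms are lower semicontinuous. Since $\psi>0$ solves $\psi''=(3u_0^2-1-s)\psi$, we obtain
\[
0\ge\int\big(|u'|^2+(3u_0^2-1-s)|u|^2\big)+|\ell(u)|^2=\int\psi^2\big|(u/\psi)'\big|^2+|\ell(u)|^2 .
\]
Thus $u=0$, and the term with $g_n$ and the rank-one term tend to $0$. What remains is $\int(|u_n'|^2+b_n|u_n|^2)\ge c$, a contradiction. The last claim is the Lax--Milgram lemma.
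\end{proof}

\subsection{The slow component}

For $v,z\in H^1$ and $\re\la\ge-c_0$, let $u$ solve \eqref{ueq} and define the bilinear form
\begin{equation}\label{B}
B_\la(v,z)=\int(v'z'+\ka^2vz)+\eps^2\int\big(\tau\la v-f_Uu-f_Vv+\tau\ell(u)V'\big)z .
\end{equation}
The equation $B_\la(v,\cdot)=0$ is the weak form of the second eigenvalue equation. Thus $\la$ is an eigenvalue of $\tilde\cL$ if and only if this equation has a solution $v\ne0$. The form is analytic in $\la$, is real for real $\la$, and vanishes if $v$ and $z$ have opposite parity. We measure functions by
\[
\|v\|_\ka^2=\|v'\|^2+\ka^2\|v\|^2,\qquad N(v)=\|v'\|+\|\omega v\| .
\]
We have the elementary inequalities
\begin{equation}\label{elem}
N(v)\le C\big(|v(0)|+\|v\|_\ka\big),\qquad |v(0)|^2\le\|v\|\,\|v'\| ,
\end{equation}
the first because $|v(\xi)|\le|v(0)|+|\xi|^{1/2}\|v'\|$.

\begin{lemma}\label{lem:red}
Put $h=H(1+V,V;\eps)$ and $W_\la=\tau-h/(\la+b)$. For $\re\la\ge-c_0$,
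\begin{equation}\label{split}
B_\la(v,z)=\int(v'z'+\ka^2vz)+\eps^2\la\int W_\la vz+\eps^2R_\la(v,z),
\end{equation}
where $|R_\la(v,z)|\le CN(v)N(z)$ if $v$ is even, and $|R_\la(v,z)|\le C\ka^{-1/2}N(v)N(z)$ if $v$ is odd.
\end{lemma}

\begin{proof}
By Theorem \ref{th:ex}(ii), the functions $\chi=U/(\la+b)$ and $f_U/(\la+b)$ are bounded and have derivatives $O(\omega)$. Multiplication by either is therefore bounded with respect to $N$. Also,
\[
|\ell(\phi)|\le CN(\phi),\qquad \|K\phi\|_{H^{-1}}\le CN(\phi),\qquad N(\phi)\le C\|\phi\|_{H^1}.
\]
Since $u=\chi v-(\la+b+K)^{-1}K(\chi v)$, Lemma \ref{lem:fast} gives $N(u)\le CN(v)$.

Next, $f_U=-2Uh+O(|g|)$, $f_V=h+O(|g|)$ and $2U^2=b-2g$. Hence
\[
\tau\la-f_U\chi-f_V=\la W_\la+\rho_\la,\qquad |\rho_\la|\le C|g|\le C\omega^2 .
\]
Substitute $u=\chi v-Ku/(\la+b)$ in the term $f_Uu$ of \eqref{B}, and put $\zeta=f_Uz/(\la+b)$. This gives \eqref{split} with
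\[
R_\la(v,z)=\int\big(\rho_\la vz+u'\zeta'-3gu\zeta\big)+\ell(u)\int\big(U'\zeta+\tau V'z\big).
\]
The first integral is at most $CN(v)N(z)$ in modulus. The second is at most $C\|e^{-\nu\ka|\xi|}\|\,\|\omega z\|\le C\ka^{-1/2}N(z)$. Its coefficient $\ell(u)$ is $O(N(v))$, and vanishes if $v$ is even.
\end{proof}

For even $v$, Cauchy's estimate on discs of radius $c_0/2$ now gives
\begin{equation}\label{cauchy}
|\pa_\la R_\la(v,z)|\le CN(v)N(z)\qquad(\re\la\ge0).
\end{equation}

\section{Slow-fast eigenvalues and bifurcations}\label{sec:bif}

\subsection{The case of a positive weight}

In this subsection we assume that $w>0$ on $I$. In particular $H_0<2\tau$, and $W_0=w(V)+O(\eps)\ge c$.

\begin{lemma}\label{lem:sector}
If $\re\la\ge0$, $q\ge0$ and $v\in L^2$, then
\[
\Big|\,q+\eps^2\la\int W_\la|v|^2\Big|\ge c\,\big(q+\eps^2|\la|\,\|v\|^2\big).
\]
\end{lemma}

\begin{proof}
Since $0<\re\,(\la+b)^{-1}\le1/b$, we have $\re W_\la\ge\min(\tau,W_0)\ge c$. Also $|W_\la|\le C$. For $\la\neq0$, multiply the expression by $\delta+\bar\la/|\la|$, where $\delta=c/(2C)$. The real part of the product is at least $\delta q+\frac12c\,\eps^2|\la|\,\|v\|^2$.
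\end{proof}

\begin{lemma}\label{lem:odd}
On odd modes, the only eigenvalue of $\cL$ with $\re\la\ge0$ is $0$, and it is algebraically simple.
\end{lemma}

\begin{proof}
Let $\re\la\ge0$, and let $v$ be odd with $B_\la(v,\bar v)=0$. Then $N(v)\le C\|v\|_\ka$ by \eqref{elem}. Lemmas \ref{lem:red} and \ref{lem:sector}, with \eqref{range}, give
\[
c\|v\|_\ka^2\le C\eps^2\ka^{-1/2}\|v\|_\ka^2\le C\sqrt\ka\,\|v\|_\ka^2 ,
\]
so $v=0$. Thus $\la-\tilde\cL$ is injective on odd modes.

Now let $\phi$ be an odd mode with $(\la-\cL)\phi\in\mathbb C\Phi$. Since $(\la-\tilde\cL)\Phi$ is a nonzero multiple of $\Phi$, some $\phi+\alpha\Phi$ lies in the kernel of $\la-\tilde\cL$. Hence $\phi\in\mathbb C\Phi$. This excludes both further eigenfunctions and a Jordan chain.
\end{proof}

The following criterion involves the exact function $\Delta$, not its limit $\Delta_0$.

\begin{theorem}\label{th:crit}
Let $w>0$ on $I$, and consider a front with $s\in I$.
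\begin{enumerate}
\item[(i)] If $\pa_s\Delta>0$, the spectrum in $\{\re\la\ge0\}$ consists of the simple eigenvalue $0$, and the front is asymptotically stable.
\item[(ii)] If $\pa_s\Delta=0$, the spectrum in $\{\re\la\ge0\}$ consists of the eigenvalue $0$, which is double. It is simple on the even and on the odd modes.
\item[(iii)] If $\pa_s\Delta<0$, there is an even mode with a positive eigenvalue of size $O(\eps^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:ess} and \ref{lem:odd}, only the eigenvalues of even modes remain to be studied.

\emph{The form at $\la=0$.} Let $Y$ be the space of even $y\in H^1$ with $y(0)=0$, and let $\theta=e^{-\ka|\xi|}$. Then $N(\theta)\le C$, and for $y\in Y$ we have $\int(\theta'y'+\ka^2\theta y)=0$ and $N(y)\le C\|y\|_\ka$. By Lemma \ref{lem:red},
\[
B_0(y,\bar y)=(1+O(\eps^2))\|y\|_\ka^2,\qquad |B_0(\theta,y)|+|B_0(y,\theta)|\le C\eps^2\|y\|_\ka .
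\]
The Lax--Milgram lemma gives unique $v_r,v_l\in\theta+Y$ with $B_0(v_r,Y)=B_0(Y,v_l)=0$. They are real and satisfy $\|v_{r,l}-\theta\|_\ka\le C\eps^2$. By \eqref{range},
\begin{equation}\label{vrl}
N(v_{r,l})\le C,\qquad \|v_{r,l}-\theta\|\le C,\qquad \|v_r'\|\le C\sqrt\ka .
\end{equation}
With $m=B_0(v_r,v_l)$, we have $B_0(v_r,z)=B_0(z,v_l)=m\,z(0)$ for all even $z$.

To identify $m$, differentiate the half-line solutions of Theorem \ref{th:ex} in $s$, and extend $\pa_sU$ as an odd and $\pa_sV$ as an even function. Since $\pa_sU(0)=0$, the pair solves the first equation of \eqref{evp} with $\la=0$ on all of $\mathbb R$. It solves the second for $\xi\ne0$, with $\pa_sV(0)=1$ and $(\pa_sV)'(0+)=-\ka\,\pa_s\Delta$. Integration by parts gives $B_0(\pa_sV,z)=2\ka\,\pa_s\Delta\;z(0)$. Hence $v_r=\pa_sV$ and
\[
m=2\ka\,\pa_s\Delta .
\]

\emph{The eigenvalues for $m\ge0$.} Let $v\ne0$ be even with $B_\la(v,\cdot)=0$ and $\re\la\ge0$. Write $v=av_r+y$, with $a=v(0)$ and $y\in Y$. We test with
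\[
z=\bar av_l+\bar y=\bar v+\bar a(v_l-v_r).
\]
The cross terms of $B_0(v,z)$ vanish, so
\begin{equation}\label{identity}
0=m|a|^2+B_0(y,\bar y)+\eps^2\la\int W_\la vz+\eps^2(R_\la-R_0)(v,z).
\end{equation}
By \eqref{vrl}, $\|z-\bar v\|\le C|a|$ and $N(v)+N(z)\le C(|a|+\|y\|_\ka)$. Put $\cE=\|y\|_\ka^2+\eps^2|\la|\,\|v\|^2$. We apply Lemma \ref{lem:sector} with $q=m|a|^2+\|y\|_\ka^2$, and use \eqref{cauchy} and \eqref{bounded}. This turns \eqref{identity} into
\begin{equation}\label{est}
c\,\cE\le C\eps^2\|y\|_\ka^2+C\eps^2|\la|\big(|a|\,\|v\|+|a|^2\big).
\end{equation}
By \eqref{elem} and \eqref{vrl}, $|a|^2\le\|v\|(C\sqrt\ka\,|a|+\|y\|_\ka)$, so $|a|^2\le C\ka\|v\|^2+2\|v\|\,\|y\|_\ka$. Therefore
\[
\eps^2|\la|\,|a|^2\le\big(C\ka+\eps|\la|^{1/2}\big)\cE\le C\eps\,\cE,\qquad \eps^2|\la|\,|a|\,\|v\|\le C\sqrt\eps\,\cE .
\]
Now \eqref{est} reads $c\,\cE\le C\sqrt\eps\,\cE$, so $\cE=0$. It follows that $\la=0$ and $v=av_r$, and then $m=0$. This proves (i). It also shows that for $m=0$ the only eigenvalue with $\re\la\ge0$ is $0$, with eigenspace spanned by $\phi_0=(\pa_sU,v_r)$.

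\emph{Simplicity for $m=0$.} Suppose that $\cL\phi_1=\phi_0$ for an even mode $\phi_1=(u_1,v_1)$. Then $(\la-\cL)(\phi_0+\la\phi_1)=\la^2\phi_1$, so $B_\la(v_r+\la v_1,v_l)=O(\la^2)$ as $\la\to0$ at fixed $\eps$. Since $B_0(\cdot,v_l)=0$, the derivative of $B_\la(v_r,v_l)$ at $\la=0$ must vanish. But by \eqref{cauchy}, \eqref{vrl} and $\|\theta\|^2=1/\ka$, this derivative is
\[
\eps^2\Big(\int W_0v_rv_l+O(1)\Big)\ge\eps^2\big(c\ka^{-1}-C\ka^{-1/2}\big)>0 .
\]
This proves (ii).

\emph{Instability for $m<0$.} For $\la\ge0$ and real even $v$, Lemma \ref{lem:red} and \eqref{elem} give
\[
B_\la(v,v)\ge\tfrac12\|v\|_\ka^2+c\eps^2\la\|v\|^2-C\eps^2v(0)^2 .
\]
So $B_\la$ is coercive on $Y$. There is thus a unique $v_\la\in\theta+Y$, continuous in $\la$, with $B_\la(v_\la,z)=m(\la)z(0)$ for all even $z$, where $m(\la)=B_\la(v_\la,v_\la)$. The same inequality and \eqref{elem} give $m(\la)\ge c\eps\sqrt\la-C\eps^2$. Since $m(0)=m<0$, the function $m(\la)$ has a positive zero of size $O(\eps^2)$, and this is an eigenvalue.
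\end{proof}

\subsection{The case of a sign-changing weight}

\begin{lemma}\label{lem:neg}
Let $H_0<2\tau$, fix $\mu>0$, and consider fronts with $s\to\bar s>-1$ as $\eps\to0$. If $w$ is negative somewhere between $0$ and $\bar s$, then for all small $\eps$ the operator $\cL$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Put $X=\ka\xi$ and $\la=\Lambda\eps^2/\mu^2$, and work in the space of odd functions in $H^1(dX)$. Let $S_\eps(\Lambda)$ and $T$ be the operators on this space that represent
\[
\ka^{-1}B_\la(v,\bar z)\qquad\text{and}\qquad\int w(\bar se^{-|X|})\,v\bar z\,dX .
\]
By Lemma \ref{lem:red} and Theorem \ref{th:ex}(ii), $S_\eps(\Lambda)\to1+\Lambda T$ in norm, locally uniformly in $\Lambda$. The operator $T$ is self-adjoint. Since $w(0)>0$, it is a compact perturbation of a nonnegative operator, and by hypothesis it is not nonnegative. It therefore has an isolated eigenvalue $-1/\Lambda_0<0$. Choose a small closed disc about $\Lambda_0$ in $\{\re\Lambda>0\}$ on whose boundary $1+\Lambda T$ is invertible. For small $\eps$, $S_\eps$ is Fredholm of index zero on the disc and has a uniformly bounded inverse on the boundary.

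If $S_\eps$ were injective on the whole disc, the maximum principle would bound $S_\eps(\Lambda_0)^{-1}$ independently of $\eps$. This is impossible for small $\eps$, since $1+\Lambda_0T$ has a kernel. So $\tilde\cL$ has an eigenfunction $\phi=(u,v)$ with $\re\la>0$. It is not a multiple of $\Phi$, and $\phi+\la^{-1}\ell(u)\Phi$ is an eigenfunction of $\cL$ for the same $\la$.
\end{proof}

\subsection{Bifurcations of the regular front}

Let $s_{\rm reg}(\mu)$, $0\le\mu<\mu_*$, be the maximal branch of zeros of $\Delta_0$ that starts at $(0,0)$ and satisfies $\pa_s\Delta_0>0$. On any compact part of it, Theorem \ref{th:ex}(i) and the implicit function theorem give a locally unique zero $s=s_{\rm reg}(\mu)+O(\eps)$ of $\Delta$, at which $\pa_s\Delta>0$. This is the regular front. The two cases of \cite{din} are the following.
\begin{description}
\item[Type D.] The branch ends at a saddle-node: $\mu_*<\infty$, $s_{\rm reg}(\mu)\to s_*\in(-1,\infty)$, $\mu_*J'(s_*)=2$ and $J(s_*)J''(s_*)\ne0$.
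\item[Type E.] The branch continues up to $G_1=0$, that is, $\mu_*=\infty$.
\end{description}
Let $\Sigma$ be the interval of values of $s_{\rm reg}$, with $s_*$ included for type D.

\begin{theorem}\label{th:main}
Let $H_0<2\tau$ and $M>0$. Suppose first that $w>0$ on $\Sigma$.
\begin{enumerate}
\item[(D)] For type D and small $\eps$, there is a value
\[
\gamma_{\rm double}=\tfrac14J'(s_*)^2+O(\eps)>0
\]
such that the regular front exists and is asymptotically stable for $-M\le G_1<-\eps^2\gamma_{\rm double}$. At $G_1=-\eps^2\gamma_{\rm double}$ it merges with an unstable front in a nondegenerate saddle-node bifurcation. Along the curve of fronts a simple real eigenvalue of the even modes crosses $0$ at this point, while the essential spectrum stays in the open left half-plane.
\item[(E)] For type E, any $\gamma_0>0$ and small $\eps$, the regular front exists and is asymptotically stable for $-M\le G_1\le-\eps^2\gamma_0$. The essential spectrum reaches the imaginary axis at $G_1=0$, and for $G_1>0$ the background states are unstable.
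\end{enumerate}
If instead $w$ is negative somewhere on $\Sigma$, then there is $\mu<\mu_*$ at which the regular front is unstable for all small $\eps$.
\end{theorem}

\begin{proof}
For (E), take $\mu_0=\gamma_0^{-1/2}$, and let $I$ be a neighborhood of $s_{\rm reg}([0,\mu_0])$ on which $w>0$. Apply Theorem \ref{th:crit}(i) and Lemma \ref{lem:ess}.

For (D), take $\mu_0>\mu_*$, and let $I$ be a neighborhood of $\Sigma$ on which $w>0$. Near $(s_*,\mu_*)$ we have $\pa_\mu\Delta_0\ne0$, and the zero set of $\Delta_0$ is the graph $\mu=2s/J(s)$, which has a nondegenerate maximum at $s_*$. By Theorem \ref{th:ex}(i), the zero set of $\Delta$ is a graph $\mu=\mu_\eps(s)$ that is $O(\eps)$-close to it in $C^2$. So $\mu_\eps$ has a single critical point, a nondegenerate maximum with value $\mu_*+O(\eps)$. We call this value $\gamma_{\rm double}^{-1/2}$. The derivative $\pa_s\Delta=-\mu_\eps'\,\pa_\mu\Delta$ vanishes only there and changes sign. It is positive on the half of the graph that continues the regular front. Theorem \ref{th:crit} now gives stability on the entire regular branch and instability on the other half.

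At the fold, the even modes have the simple isolated eigenvalue $0$, and the rest of their spectrum lies strictly to the left. For fixed $\eps$, $\cL$ varies along the curve by a bounded operator that is norm-continuous in $s$. This eigenvalue therefore continues as a simple real eigenvalue, and near the fold it is the only spectrum of the even modes that can lie in $\{\re\la\ge0\}$ \cite[Chapter IV]{kato}. By Theorem \ref{th:crit} it is negative on one side and positive on the other. Lemma \ref{lem:ess} gives the claim about the essential spectrum.

Finally, if $w$ is negative somewhere on $\Sigma$, then by continuity $w(s_{\rm reg}(\mu))<0$ for some $0<\mu<\mu_*$, and Lemma \ref{lem:neg} applies.
\end{proof}

\begin{remark}\label{rem:counter}
Let $\tau=1$ and $H=\frac32U^4$, so that $H_0=\frac32<2\tau$. Then
\[
J(s)=\tfrac{3\sqrt2}{5}(1+s)^{5/2},\qquad w(v)=\tfrac14(1-3v).
\]
The regular branch is given by $\gamma=9(1+s)^5/(50s^2)$. It is of type D, with $s_*=\frac23$ and $\gamma_{\rm double}=\frac{125}{24}+O(\eps)$. The weight is negative for $v>\frac13$. By Lemma \ref{lem:neg}, for every fixed $\gamma\in(\frac{125}{24},\frac{512}{75})$ and all small $\eps$, the regular front is unstable, although it has not yet reached the fold. So the theorem is false under the assumption $H_0<2\tau$ alone.
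\end{remark}

\begin{remark}
In both examples of \cite{din}, the condition $w>0$ on $\Sigma$ follows from $H_0<2\tau$. For $H=H_0U^2$ we have $w\equiv\tau-\frac12H_0$ and $J=\frac{2\sqrt2}3H_0(1+s)^{3/2}$. This is type E if $H_0<0$. It is type D if $H_0>0$, with $s_*=2$ and $\gamma_{\rm double}=\frac32H_0^2+O(\eps)$, as found in \cite{din}. For $H\equiv H_0$ the branch is of type E, $s_{\rm reg}$ has the sign of $H_0$, and $w\ge\min(\tau,\tau-\frac12H_0)$ on $\Sigma$. The general formula for $\gamma_{\rm double}$ displayed in \cite{din} is $J'(s_*)^2$ written out. The missing factor $\frac14$ is a slip, as the first example confirms.
\end{remark}

\section{Discussion}\label{sec:dis}

Theorem \ref{th:main} decides the destabilization scenario of \cite{din} when $w$ is positive on $\Sigma$ and when it takes a negative value there. We have not treated the non-generic case in which $w\ge0$ has a zero on $\Sigma$. Nor have we determined the bifurcation by which stability is lost in Remark \ref{rem:counter}.

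In part (E), the bound on $\eps$ depends on $\gamma_0$. This agrees with \cite{din}, where $\gamma$ is independent of $\eps$ in the super-slow regime. In the type E examples above with $H_0\neq0$, $s_{\rm reg}$ leaves every compact subset of $(-1,\infty)$ as $\gamma\downarrow0$, so the construction of the front is itself not uniform in that limit.

Theorem \ref{th:crit} needs no nondegeneracy assumption. It applies equally to non-regular fronts and to contacts of higher order, where the shape of the branch may depend on terms that $\Delta_0$ does not contain. As long as the weight is positive, a front is stable while $\pa_s\Delta>0$, has a double eigenvalue at $0$ exactly when $\pa_s\Delta=0$, and is unstable when $\pa_s\Delta<0$.

\begin{thebibliography}{99}

\bibitem{agj} J. Alexander, R.A. Gardner and C.K.R.T. Jones [1990], A topological invariant arising in the stability analysis of travelling waves, {\it J. Reine Angew. Math.} {\bf 410}, 167--212.

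\bibitem{bra} A. Brauer [1952], Limits for the characteristic roots of a matrix. IV, {\it Duke Math. J.} {\bf 19}, 75--91.

\bibitem{d} A. Doelman [2022], Slow localized patterns in singularly perturbed two-component reaction-diffusion equations, {\it Nonlinearity} {\bf 35}; arXiv:2105.12957.

\bibitem{dgk} A. Doelman, R.A. Gardner and T.J. Kaper [2001], Large stable pulse solutions in reaction-diffusion equations, {\it Indiana Univ. Math. J.} {\bf 50}, 443--507.

\bibitem{din} A. Doelman, D. Iron and Y. Nishiura [2004], Destabilization of fronts in a class of bistable systems, {\it SIAM J. Math. Anal.} {\bf 35}, 1420--1450; arXiv:math/0212231.

\bibitem{fen} N. Fenichel [1979], Geometric singular perturbation theory for ordinary differential equations, {\it J. Differential Equations} {\bf 31}, 53--98.

\bibitem{hen} D. Henry [1981], {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer.

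\bibitem{jon} C.K.R.T. Jones [1995], Geometric singular perturbation theory, in {\it Dynamical Systems (Montecatini Terme, 1994)}, Lecture Notes in Math. {\bf 1609}, Springer.

\bibitem{kap} T. Kapitula [1998], The Evans function and generalized Melnikov integrals, {\it SIAM J. Math. Anal.} {\bf 30}, 273--297.

\bibitem{kato} T. Kato [1976], {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer.

\bibitem{nf} Y. Nishiura and H. Fujii [1987], Stability of singularly perturbed solutions to systems of reaction-diffusion equations, {\it SIAM J. Math. Anal.} {\bf 18}, 1726--1770.

\bibitem{rdr} B. de Rijk, A. Doelman and J. Rademacher [2016], Spectra and stability of spatially periodic pulse patterns: Evans function factorization via Riccati transformation, {\it SIAM J. Math. Anal.} {\bf 48}, 61--121; arXiv:1502.01503.

\bibitem{wei} J. Wei [1999], On single interior spike solutions of the Gierer--Meinhardt system: uniqueness and spectrum estimates, {\it European J. Appl. Math.} {\bf 10}, 353--378.

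\bibitem{yan} E. Yanagida [2002], Mini-maximizers for reaction-diffusion systems with skew-gradient structure, {\it J. Differential Equations} {\bf 179}, 311--335.

\end{thebibliography}
\end{document}
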